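\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
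\numberwithin{equation}{section}

\begin{document}

\title{Generic phase separation for active Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that motility-induced phase separation occurs in a kinetic equation for active Brownian particles with density-dependent speed. The local form of this equation is ill-posed in the regime where separation is expected. We therefore let the particles sense the density over a range $\eps>0$, through a law for which the Tailleur--Cates free energy is an exact Lyapunov functional. In any dimension $d\ge2$, for any positive rotational diffusion and for data of any size, the solution converges to a steady state, and for almost every datum this state is stable. For small $\eps$ we obtain the nonlinear phase diagram. When the homogeneous state is linearly unstable, almost every solution separates into a gas and a liquid, whose densities are given by Maxwell's construction and whose volumes obey the lever rule. Outside the coexistence interval almost every solution becomes homogeneous, and in between both outcomes occur. For the exponential speed law, the mass collapses into a single cluster. The main steps are a backward uniqueness argument in complex time for the linearized hypoelliptic flow, and a classification of stable steady states that needs no bound on their interfacial energy.
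\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, motivations and main statements}

This paper concerns the long-time behaviour of kinetic models of active matter. The particles in such models propel themselves, and they may slow down where they are crowded. Since slow particles linger, crowding can reinforce itself. A uniform suspension may then split into a dense liquid and a dilute gas, although nothing attracts the particles to each other. This is motility-induced phase separation (MIPS).

From a formal diffusive approximation, Tailleur and Cates \cite{TC,CT} predicted when MIPS occurs and what the densities of the two phases are. Coti Zelati, Ertzbischoff and G\'erard-Varet \cite{CEG} made its first stage rigorous, by finding the sharp criterion for the linear instability of the homogeneous state. Our aim is to determine what the nonlinear dynamics does afterwards.

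\subsection{Active Brownian particles with a finite sensing range}
Let $d\ge2$. Positions $x\in\T^d=\R^d/\Z^d$ and orientations $e\in\Sp^{d-1}$ both carry the uniform probability measure. The equation studied in \cite{CEG}, for $d=2$, is
\begin{equation}\label{local}
\partial_tf+\mathrm{div}_x\big[f\,v(\rho_f)\,e\big]=\nu\Delta_ef,\qquad \rho_f=\int_{\Sp^{d-1}}f\dd e .
\end{equation}
Here $v$ is the speed law, $\nu>0$ is the rotational diffusion, and we call $F(\rho)=\rho v(\rho)$ the flux. It is shown there, for small $\nu$, that the state $f\equiv\phi$ is linearly stable if $F'(\phi)>0$ and unstable if $F'(\phi)<0$. In the second case the growth rate is proportional to the wave number. So \eqref{local} is ill-posed in Sobolev spaces exactly where MIPS is expected, and a microscopic length must be restored before one can ask where the instability leads.

We restore the range over which a particle senses its neighbours. Throughout, we assume that
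\begin{equation}\label{hyp}
v:[0,\infty)\to(0,\infty)\ \text{ is real analytic},\qquad v'<0 .
\end{equation}
With $K_\eps$ the centred Gaussian of covariance $\eps^2I$, we consider
\begin{equation}\label{main}
\partial_tf+\mathrm{div}_x\big[f\,V[\rho_f]\,e\big]=\nu\Delta_ef,\qquad
V[\rho]=\exp\big(K_\eps*\log v(K_\eps*\rho)\big).
\end{equation}
A particle thus moves at the geometric mean, over its sensing range, of the speeds $v(K_\eps*\rho)$. For smooth $\rho$ one has $V[\rho]=v(\rho)+O(\eps^2)$. The linearization at $f\equiv\phi$ is that of \eqref{local}, with $v'(\phi)$ multiplied by $\e^{-\eps^2|k|^2}$ at frequency $k$. For the exponential law $v(\rho)=\e^{-\rho}$, we get exactly the usual quorum-sensing rule $V[\rho]=v(K_{\sqrt2\eps}*\rho)$.

The outer average in \eqref{main} makes $\log V$ a functional derivative, which is the condition singled out in \cite{TC}. Set
\[
b=-\log v,\qquad B(\rho)=\int_0^\rho b,\qquad W(\rho)=\rho\log\rho-\rho-B(\rho),\qquad\text{so that}\quad W'=\log F .
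\]
The function $W$ is the Tailleur--Cates free energy density. We will see that, without any diffusive approximation,
\begin{equation}\label{H}
\cH(f):=\iint(f\log f-f)-\int B(K_\eps*\rho_f)\quad\text{satisfies}\quad \frac{\rm d}{{\rm d}t}\cH(f)=-\nu\iint\frac{|\nabla_ef|^2}{f}.
\end{equation}
In particular, the \emph{steady states} are the functions $f=\rho(x)>0$ for which $\rho V[\rho]$ is constant. We call a steady state \emph{stable} if the second variation of $\cH$ is nonnegative, that is
\begin{equation}\label{Q}
Q_\rho(r):=\int\frac{r^2}{\rho}-\int b'(K_\eps*\rho)\,(K_\eps*r)^2\ \ge0\qquad\text{for all $r\in L^2(\T^d)$ with }\int r=0 .
\end{equation}

\subsection*{Notation}
We write $\|\cdot\|$ for the $L^2$ norm, $L^2_0$ for the mean-zero functions in $L^2(\T^d\times\Sp^{d-1})$, and $\BB_R(x)$ for closed balls. The letters $C$ and $\gamma$ denote large and small positive constants, and $A\lesssim A'$ means $A\le CA'$. The mean density $\phi>0$ being given, the set of data is
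\[
\cP=\Big\{f\in H^1(\T^d\times\Sp^{d-1}):\ f\ge0,\ \iint f=\phi\Big\},\qquad \cP_R=\{f\in\cP:\|f\|_{H^1}\le R\}.
\]
We say that $f$ is \emph{analytic in $x$} if $\e^{\sigma|D_x|}f\in L^2$ for some $\sigma>0$.

\subsection{Main statements}
Not every solution can separate, since $f\equiv\phi$ does not. We therefore need a notion of typical datum.

\begin{Def}\label{generic}
A \emph{random datum} is a series $\fin=\phi+\sum_j\xi_jz_j$ of the following kind. The $z_j\in H^1\cap L^2_0$ span a dense subspace of $L^2_0$. The $\xi_j$ are independent real random variables with densities. Almost surely, the series converges in $H^1$ to an element of $\cP$ that is analytic in $x$.

A property holds for \emph{generic} data if it holds outside a meagre subset of $\cP$, for the $H^1$ topology, and also holds almost surely for every random datum.
\end{Def}

This includes arbitrarily small random perturbations of the homogeneous state, as well as large data. Our first result holds for all values of the parameters.

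\begin{Thm}[Convergence and selection]\label{thm-conv}
Assume \eqref{hyp}, and let $\phi,\nu,\eps>0$. For every $\fin\in\cP$, equation \eqref{main} has a unique global solution, and this solution converges uniformly as $t\to\infty$ to a steady state $\rho_\infty$. For generic $\fin$, the state $\rho_\infty$ is stable.
\end{Thm}

To have a liquid phase, we assume that the speed saturates and that the flux decreases on a single interval, the \emph{spinodal} interval:
\begin{equation}\label{sat}
\inf v>0,\qquad F'<0\ \text{ on }(\phi_-,\phi_+)\ne\emptyset,\qquad F'>0\ \text{ outside }[\phi_-,\phi_+].
\end{equation}
An example is $v(\rho)=v_1+v_0\e^{-\rho}$ with $v_0>\e^2v_1>0$. For $F(\phi_+)\le c\le F(\phi_-)$, the integral of $\log(F/c)$ between the smallest and largest roots of $F=c$ is strictly decreasing in $c$ and changes sign. Hence there are unique $\rho_g<\phi_-<\phi_+<\rho_l$ such that
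\begin{equation}\label{maxwell}
F(\rho_g)=F(\rho_l),\qquad \int_{\rho_g}^{\rho_l}\log\frac{F(s)}{F(\rho_g)}\dd s=0 .
\end{equation}
This is Maxwell's construction. Equivalently, there is an affine function $\ell\le W$ that equals $W$ exactly at $\rho_g$ and $\rho_l$.

\begin{Def}
Let $\phi\in[\rho_g,\rho_l]$, $\lambda=(\phi-\rho_g)/(\rho_l-\rho_g)$ and $\eta>0$. A density $\rho$ is \emph{$\eta$-separated} if
\[
\Big|\Big\{x:\sup_{\BB_{\eps/\eta}(x)}|\rho-\rho_l|<\eta\Big\}\Big|\ge\lambda-\eta,\qquad
\Big|\Big\{x:\sup_{\BB_{\eps/\eta}(x)}|\rho-\rho_g|<\eta\Big\}\Big|\ge1-\lambda-\eta .
\]
\end{Def}

Up to a volume $2\eta$, the torus is then filled by liquid and gas domains that are much larger than the sensing range, in the proportions given by the lever rule. The following is our main result.

\begin{Thm}[Nonlinear phase diagram]\label{thm-main}
Assume \eqref{hyp} and \eqref{sat}. Let $\phi\ne\phi_\pm$ and $\eta>0$. There exists $\eps_0=\eps_0(v,d,\phi,\eta)>0$ such that the following holds for all $\eps\in(0,\eps_0)$ and all $\nu>0$.
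\begin{itemize}
\item \underline{Case $\phi\in(\phi_-,\phi_+)$.} For generic data, $\rho_\infty$ is $\eta$-separated.
\item \underline{Case $\phi\notin[\rho_g,\rho_l]$.} For generic data, $\rho_\infty\equiv\phi$.
\item \underline{Case $\phi\in(\rho_g,\phi_-)\cup(\phi_+,\rho_l)$.} For generic data, either $\rho_\infty\equiv\phi$ or $\rho_\infty$ is $\eta$-separated. The first outcome occurs for all data near $\phi$. The second occurs for generic data in the nonempty open set $\{\cH<W(\phi)\}$.
\end{itemize}
\end{Thm}

For the exponential law the flux is hump-shaped, with instability threshold $\phi=1$, and there is no liquid phase to stop the aggregation.

\begin{Thm}[Collapse]\label{thm-collapse}
Let $v(\rho)=\e^{-\rho}$, $\phi>1$ and $\eta>0$. There exists $\eps_0>0$ such that, for all $\eps\in(0,\eps_0)$, all $\nu>0$ and generic data, $\rho_\infty\le\eta$ outside a single ball of radius $\eta$.
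\end{Thm}

\begin{Rem}
We add some comments on the scope of these results.
\begin{enumerate}
\item There is no smallness condition on the data or on $\nu$. Since $\eps_0$ does not depend on $\nu$, the persistence length may be comparable to the box, to the sensing range, or smaller than both.
\item The linear criterion $F'(\phi)<0$ of \cite{CEG} forces separation, but it is not the boundary of MIPS. Separation occurs on the strictly larger interval $(\rho_g,\rho_l)$.
\item The form of $V$ matters. For a non-exponential $v$, the rule $v(K_\eps*\rho)$ has no known Lyapunov functional (see \cite{GCV}), and formal calculations show that the coexisting densities depend on how the sensing is modelled \cite{SSCKT}. We do not treat that rule, and we make no claim on solutions of the ill-posed equation \eqref{local}. Nor do we identify the shape of the liquid region or the time needed to form it.
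\end{enumerate}
\end{Rem}

In Section \ref{sec-var} we show that separation survives a small translational diffusion, for which \eqref{H} fails. We also prove it for an $N$-particle version of \eqref{main}.

\subsection{Related works}
The free energy $W$ and the common tangent construction come from \cite{TC,CT}, where they are obtained after a diffusive approximation. The kinetic identity \eqref{H} is elementary and may have been noticed before. On the mathematical side, \cite{BBES} derives continuum models of active Brownian particles and explores their phase separation by linear analysis and simulation, and \cite{BBES2} proves well-posedness in the presence of translational diffusion. For active lattice gases, \cite{KEBT,MEJB} give exact hydrodynamic equations and study the onset of separation on them. Kinetic equations in which a signal controls the speed, their formal diffusion limits and their patterns are considered in \cite{PSY}. The nonlinear results \cite{CDG,BF} on related active systems concern the stability of homogeneous states. We know of no earlier proof that typical solutions of a kinetic model of active Brownian particles phase separate.

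Convergence through the \L ojasiewicz inequality goes back to Simon \cite{Si}, and we use it with a modified Lyapunov functional as in \cite{HJ}. The modification is of the type introduced in \cite{DMS}. For nonconvex free energies, see \cite{CJS} on the McKean--Vlasov equation and \cite{DT,MR} on the Vlasov--Fokker--Planck equation. For parabolic equations it is classical that backward uniqueness makes the basin of an unstable state small \cite{He}, and our exceptional sets are null in the sense of \cite{Ar}. Section \ref{sec-stable} uses a nonlocal form of the Sternberg--Zumbrun inequality \cite{SZ}, in the spirit of \cite{HRSV}. The idea of extracting one-dimensional profiles from stable solutions in any dimension appears, for local equations, in \cite{LWWW}.

\section{Strategy of proof}

\subsection{Reduction}
Theorem \ref{thm-conv} reduces the description of generic solutions to a question about stable steady states. These do not depend on $\nu$, and we will classify them as follows.

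\begin{Thm}[Stable steady states]\label{thm-static}
Let $\phi,\eta>0$. For $\eps$ small enough, every stable steady state $\rho$ of mean $\phi$ has the following properties.
\begin{itemize}
\item[(a)] Assume \eqref{hyp}, \eqref{sat} and $\phi\ne\phi_\pm$. Then either $\rho\equiv\phi$ and $F'(\phi)>0$, or $\phi\in[\rho_g,\rho_l]$ and $\rho$ is $\eta$-separated.
\item[(b)] Assume $v(\rho)=\e^{-\rho}$ and $\phi>1$. Then $\rho\le\eta$ outside a single ball of radius $\eta$.
\end{itemize}
\end{Thm}

Together, the two theorems imply Theorems \ref{thm-main} and \ref{thm-collapse}, apart from the occurrence of both outcomes in the third case. That point is proved in Section \ref{sec-end}.

\subsection{Main steps of the proof}
In \textbf{Section \ref{sec-bounds}} we obtain bounds that are uniform in time from hypoelliptic smoothing and mass conservation. In \textbf{Section \ref{sec-conv}} we prove convergence. The dissipation in \eqref{H} only sees the angular variable, so we correct $\cH$ by a moment of $f$ before applying a \L ojasiewicz inequality.

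\textbf{Section \ref{sec-gen}} deals with genericity. Near an unstable state, the data that stay close form a set that is thin in the unstable directions. To pull this set back to time zero, we need the linearized flow to have dense range. The usual log-convexity argument for backward uniqueness does not apply, because the commutator of transport and angular diffusion involves $x$-derivatives that the diffusion does not control. We extend the flow to a half-disc in complex time instead. On the imaginary diameter the diffusion becomes a unitary group, so that the flow can be followed in both directions, and the reflection principle concludes.

In \textbf{Section \ref{sec-stable}} we prove Theorem \ref{thm-static}. We know that $\rho_\infty$ is stable, but not that it has low energy, so $\Gamma$-convergence is of no use. We study the set of all blow-up limits at scale $\eps$. Stability forces almost all of them to be constant. It also forces two different constants to be accompanied by a planar front, and a planar front exists only at the Maxwell level.

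\section{Global solutions and uniform bounds}\label{sec-bounds}

In Sections \ref{sec-bounds}--\ref{sec-gen}, the parameters $\phi,\nu,\eps$ are fixed and constants may depend on them. We write $K=K_\eps$, $T=e\cdot\nabla_x$ and $\Delta=\Delta_e$.

If $\rho\ge0$ has mass $\phi$, then $K*\rho$ takes its values in a fixed compact subset of $(0,\infty)$ and has bounded derivatives of all orders. Hence $V[\rho]$ and $1/V[\rho]$ are bounded in every $C^k$. Moreover $V$ is a smooth map from $H^{-1}$ to $C^k$ near these densities, and its first two derivatives are bounded on them. The first is
\[
DV[\rho]r=-V[\rho]\,J_\rho r,\qquad J_\rho r:=K*\big(b'(K*\rho)\,K*r\big).
\]
Consider the linear equation
\begin{equation}\label{lin}
\partial_th+T(Vh)=\nu\Delta h,
\end{equation}
where $V(t,x)>0$ is continuous in time and obeys the same $C^k_x$ bounds as $V[\rho]$. By standard energy estimates, its propagator $U(t,s)$ preserves mass and positivity, and has norm at most $\e^{C(t-s)}$ on $H^1$ and on every $L^p$. Weak solutions in $L^\infty_tL^2$ are unique, by duality. We prove the next lemma in Appendix \ref{app}.

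\begin{Lem}\label{smooth}
For $0<t-s\le1$, we have $\|U(t,s)\|_{L^2\to H^1}\lesssim(t-s)^{-9/2}$. Moreover $\|U(s+1,s)\|_{L^2\to L^\infty}\lesssim1$.
\end{Lem}

\begin{Prop}\label{wp}
For $\fin\in\cP_R$, equation \eqref{main} has a unique solution $f(t)=\Phi_t\fin\in\cP$ in $C([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);H^1)$. It satisfies \eqref{H} and
\begin{equation}\label{unif}
\sup_{t\ge0}\|f(t)\|_{H^1}+\sup_{t\ge1}\|f(t)\|_{L^\infty}\le C(R).
\end{equation}
The map $\Phi_t$ is Lipschitz on $\cP_R$ for the $L^2$ norm, locally uniformly in $t$.
\end{Prop}

\begin{proof}
Given nonnegative densities $\rho(t),\rho'(t)$ of mass $\phi$, let $f,f'$ solve \eqref{lin} with speeds $V[\rho],V[\rho']$ and data in $\cP_R$. Both are bounded by $\e^{Ct}R$ in $H^1$. Their difference solves \eqref{lin} with the source $-T((V[\rho]-V[\rho'])f')$, whose $L^2$ norm is at most $C\|\rho-\rho'\|\,\|f'\|_{H^1}$. The contraction principle and Gr\"onwall's lemma give global existence, uniqueness and the Lipschitz bound.

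By Lemma \ref{smooth}, $\|f(t+1)\|^2\le\phi\|f(t+1)\|_{L^\infty}\lesssim\|f(t)\|$. So $\|f(t)\|$ is bounded, and the same lemma gives \eqref{unif}.

The $H^1$ estimate also gives $\Delta f,\partial_tf\in L^2_{\rm loc}L^2$. Testing with $\log(f+\delta)$ and letting $\delta\to0$, we get
\[
\frac{\rm d}{{\rm d}t}\iint f\log f=-\iint f\,TV-\nu\iint\frac{|\nabla_ef|^2}{f}.
\]
On the other hand, $-\frac{\rm d}{{\rm d}t}\int B(K*\rho_f)=\iint\log V\,\partial_tf=\iint f\,TV$. Adding the two identities proves \eqref{H}.
\end{proof}

The sets $\cP_R$ are compact in $L^2$, and $\cH$ is continuous for the $L^2$ norm.

\section{Convergence to a steady state}\label{sec-conv}

The following estimate will be used for \eqref{main} and for its linearization.

\begin{Lem}\label{moment}
Let $V$ be as in \eqref{lin}, and let $h$ solve $\partial_th+T(V(h-m))=\nu\Delta h$. Assume that $m=m(t,x)$ has the same mass as $h$, and that $\|\partial_tm\|\lesssim\|h-\rho_h\|$. Set
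\[
r=\rho_h-m,\qquad p=\int e\,h\dd e,\qquad \cA=\int p\cdot\nabla(-\Delta_x)^{-1}r\dd x .
\]
Then $|\cA|\lesssim\|h-m\|^2$ and $\cA'\le-\gamma\|r\|^2+C\|h-\rho_h\|^2$.
\end{Lem}

\begin{proof}
With $q=\int e\otimes e\,(h-\rho_h)\dd e$, we have
\[
\partial_t\rho_h=-\mathrm{div}(Vp),\qquad \partial_tp=-\tfrac1d\nabla(Vr)-\mathrm{div}(Vq)-\nu(d-1)p .
\]
Thus $\|p\|+\|q\|+\|\partial_tr\|_{H^{-1}}\lesssim\|h-\rho_h\|$, and
\[
\cA'\le-\frac1d\int Vr^2+C\|h-\rho_h\|\big(\|r\|+\|h-\rho_h\|\big).
\]
We conclude with Young's inequality and $\|h-m\|^2=\|h-\rho_h\|^2+\|r\|^2$.
\end{proof}

For a positive function $u\in C(\T^d)$, define
\[
m[u]=\frac{\phi\,\e^{K*b(u)}}{\int\e^{K*b(u)}},\qquad
\cG(u)=\int\big(u\,b(u)-B(u)\big)-\phi\log\int\e^{K*b(u)}+\phi\log\phi-\phi .
\]
Direct computations give the $L^2$-gradient of $\cG$ and, for $u=K*\rho_f$, a decomposition of $\cH$:
\begin{equation}\label{split}
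\nabla\cG(u)=b'(u)\big(u-K*m[u]\big),\qquad \cH(f)=\iint f\log\frac{f}{m[u]}+\cG(u).
\end{equation}
Steady states are the solutions of $\rho=m[K*\rho]$. For such a state $\rho_*$, the function $u_*=K*\rho_*$ is a critical point of $\cG$.

We use the following case of \cite[Theorem 2]{FM}. Suppose that $\cG$ is analytic on an open subset of $C(\T^d)$, that $\nabla\cG$ is an analytic map into $C(\T^d)$, and that the derivative of $\nabla\cG$ at a critical point $u_*$ is Fredholm of index zero. Then there is $\theta\in[\frac12,1)$ such that
\begin{equation}\label{loj}
|\cG(u)-\cG(u_*)|^\theta\lesssim\|\nabla\cG(u)\|_{L^\infty}\qquad\text{for $u$ near $u_*$.}
\end{equation}
These hypotheses hold here, since $b$ is analytic and the derivative in question is the multiplication by $b'(u_*)>0$ plus a compact operator.

\begin{proof}[Proof of the convergence in Theorem \ref{thm-conv}]
Let $u=K*\rho_f$, $m=m[u]$ and $D(t)=\|f-m\|$. Since $Vm$ is constant in $x$, the solution satisfies $\partial_tf+T(V(f-m))=\nu\Delta f$. Also
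\[
\|\partial_tm\|\lesssim\|\partial_tu\|_{L^\infty}\lesssim\|\partial_t\rho_f\|_{H^{-1}}\lesssim\|f-\rho_f\|\le D,
\]
so Lemma \ref{moment} applies. For $t\ge1$, \eqref{H}, \eqref{unif} and the Poincar\'e inequality on the sphere give $\cH'\le-\gamma\|f-\rho_f\|^2$. For a small $\delta>0$, the functional $\cL=\cH+\delta\cA$ therefore satisfies
\begin{equation}\label{lyap}
\cL'\le-\gamma D^2,\qquad |\cL-\cG(u)|\lesssim D^2,\qquad \|\nabla\cG(u)\|_{L^\infty}\lesssim D .
\end{equation}
For the last two bounds we used \eqref{split} and $0\le\iint f\log(f/m)\le\iint(f-m)^2/m$.

As $\cL$ is bounded below, $D\in L^2(1,\infty)$. As $f$ is bounded in $H^1$ and $\partial_tf$ in $H^{-1}$, the function $D$ is uniformly continuous, so $D\to0$. Choose $t_n\to\infty$ such that $f(t_n)$ converges in $L^2$. The limit is a steady state $\rho_*$, and $\cL$ decreases to $\cL_\infty=\cG(u_*)$.

If $\cL=\cL_\infty$ at some time, then $D$ vanishes from then on and the solution is stationary. Otherwise, as long as $u$ is near $u_*$, \eqref{loj} and \eqref{lyap} give $(\cL-\cL_\infty)^\theta\lesssim D+D^{2\theta}\lesssim D$. Hence
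\[
-\frac{\rm d}{{\rm d}t}(\cL-\cL_\infty)^{1-\theta}\ge\gamma D\ge\gamma'\|\partial_tu\|_{L^\infty}.
\]
Starting from $t_n$ with $n$ large, we see that $u$ never leaves this neighbourhood and has finite length. So $u\to u_*$, $m\to\rho_*$, and $f\to\rho_*$ in $L^2$.

Finally, $f-\rho_*$ solves \eqref{lin} with the source $-T((V[\rho_f]-V[\rho_*])\rho_*)$, which tends to zero uniformly. By Lemma \ref{smooth}, the convergence holds in $L^\infty$.
\end{proof}

\section{Unstable states are generically avoided}\label{sec-gen}

\subsection{The linearized flow}
The linearization of \eqref{main} along $f(t)=\Phi_t\fin$ is
\begin{equation}\label{linearized}
\partial_th+T\big(V[\rho_f]h\big)+T\big(f\,DV[\rho_f]\rho_h\big)=\nu\Delta h .
\end{equation}
By \eqref{unif}, the third term is a bounded operator on $L^2$. So \eqref{linearized} is well-posed in $L^2$, and its solution operator $M_t(\fin)$ preserves the mean.

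\begin{Lem}\label{diff}
Let $t>0$ and $f\in\cP_R$. The operator $M_t(f)$ is compact, and as $f',f''\in\cP_R$ tend to $f$ in $L^2$,
\[
\|\Phi_tf'-\Phi_tf''-M_t(f)(f'-f'')\|=o(\|f'-f''\|).
\]
\end{Lem}

\begin{proof}
Take $f_n'\ne f_n''$ in $\cP_R$ tending to $f$. Let $\delta_n=\|f_n'-f_n''\|$, and let $V_n',V_n''$ be the speeds of the two solutions. Then $h_n(s)=(\Phi_sf_n'-\Phi_sf_n'')/\delta_n$ is bounded in $L^\infty(0,t;L^2)$ and solves
\[
\partial_sh_n+T(V_n'h_n)-\nu\Delta h_n=-T(w_n\Phi_sf_n''),\qquad w_n=\frac{V_n'-V_n''}{\delta_n}=DV[\rho_{\Phi_sf}]\rho_{h_n}+o(1),
\]
where $o(1)$ is in $C^1$. The right-hand side is bounded in $L^2$. Split the Duhamel integral at time $t-\tau$. By Lemma \ref{smooth}, $h_n(t)$ is the sum of a sequence bounded in $H^1$ and of a term $O(\tau)$ in $L^2$. So $h_n(t)$ is precompact in $L^2$. The same argument shows that $M_t(f)$ is compact.

Since $\partial_sh_n$ is bounded in $H^{-2}$, a subsequence satisfies $h_n(s)\rightharpoonup h(s)$ for every $s$, and $h$ solves \eqref{linearized}. Thus $h_n(t)$ and $M_t(f)h_n(0)$ both converge strongly to $M_t(f)h(0)$.
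\end{proof}

\begin{Lem}\label{radius}
If $\rho_*$ is an unstable steady state, the spectral radius of $M_1(\rho_*)$ on $L^2_0$ is larger than $1$. If $\rho_*\equiv\phi$ and $F'(\phi)>0$, it is smaller than $1$.
\end{Lem}

\begin{proof}
Let $J=J_{\rho_*}$, $V_*=V[\rho_*]$ and $c=\rho_*V_*$. For $h\in L^2_0$, let $Sh$ be the projection of $h/\rho_*-J\rho_h$ on $L^2_0$. Let $m=\rho_*(J\rho_h+\mu)$, with the constant $\mu$ chosen so that $\int m=0$. Then $(h-m)/\rho_*-Sh$ is constant, and \eqref{linearized} reads
\[
\partial_th-\nu\Delta h=-T(V_*(h-m))=-c\,T(Sh).
\]
Hence Lemma \ref{moment} applies. Since $S$ is self-adjoint and $T$ is skew-adjoint, $H^1$ solutions satisfy
\[
\frac{\rm d}{{\rm d}t}\langle Sh,h\rangle=-2\nu\iint\frac{|\nabla_eh|^2}{\rho_*}.
\]
The operator $S$ is a compact perturbation of a coercive one, so $0$ is at most an isolated point of its spectrum. This gives $|\langle Sh,h\rangle|\lesssim\|Sh\|^2\lesssim\|h-m\|^2$. For small $\delta$, the quadratic form $\cL=\langle Sh,h\rangle+\delta\cA$ therefore satisfies
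\[
\cL'\le-\gamma\|h-m\|^2\le-\gamma'|\cL|,\qquad |\cL|\lesssim\|h\|^2 .
\]
If $\rho_*$ is unstable, take $h(0)=r(x)$ smooth and mean-zero with $Q_{\rho_*}(r)<0$. Then $\cL(0)=Q_{\rho_*}(r)<0$, so $|\cL|$ and $\|h\|$ grow exponentially. In the second case $S\ge1/\phi-b'(\phi)>0$. For small $\delta$, $\cL$ is then equivalent to $\|h\|^2$, and it decays exponentially.
\end{proof}

\subsection{Backward uniqueness}
The next statement is equivalent to backward uniqueness for the adjoint of \eqref{linearized}.

\begin{Prop}\label{dense}
If $\fin\in\cP$ is analytic in $x$, then $M_t(\fin)$ has dense range in $L^2_0$ for every $t>0$.
\end{Prop}

\begin{proof}
Since $M_t$ preserves the mean, it suffices to prove that its range on complex $L^2$ is dense. Let $X_s$ be the space with norm $\|h\|_s=\|\e^{s|D_x|}h\|$. Let $\cO$ be the Banach algebra of bounded holomorphic periodic functions on the tube $\{|\Im x|<2a\}$. The Fourier coefficients of $w\in\cO$ are bounded by $\|w\|_\cO\e^{-2a|k|}$, so $\cO$ acts boundedly by multiplication on $X_s$ for $0\le s\le a$.

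The kernel $K$ is entire and $v$ is analytic. We can thus fix $a>0$ so small that $V$ extends to a holomorphic map with values in $\cO$, bounded together with its derivative, on a uniform complex $L^2$-neighbourhood of $\{\rho\ge0,\ \int\rho=\phi\}$.

\medskip
\noindent\textbf{Step 1: analyticity in $x$ propagates.}
The solution $f$ solves \eqref{lin} with $V$ bounded in $\cO$. Let $g=\e^{s(t)|D_x|}f$ with $s\le a$. We commute the weight with $V$, using
\[
|\e^{s|k|}-\e^{s|l|}|\le s|k-l|\e^{s|k-l|}\e^{s|l|},\qquad |k|^{1/2}\le|l|^{1/2}+|k-l|^{1/2}.
\]
This gives
\[
\tfrac12\tfrac{\rm d}{{\rm d}t}\|g\|^2\le(s'+Cs)\big\||D_x|^{1/2}g\big\|^2+C\|g\|^2 .
\]
The computation is justified on Fourier--Galerkin approximations of \eqref{lin}. Taking $s'=-Cs$, we find $\sigma\in(0,a/3]$ such that $f$ is bounded in $X_{3\sigma}$ on $[0,t]$.

A product of bounded operators with dense range has dense range. It is therefore enough to treat $M_\tau(\fin)$, for all $\tau$ below a threshold that depends only on $\sigma$ and $\|\fin\|_{3\sigma}$.

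\medskip
\noindent\textbf{Step 2: linear equations in complex time.}
Let $\Omega=\{|z|\le\tau,\ \Re z\ge0\}$. By \emph{holomorphic on $\Omega$} we mean continuous on $\Omega$ and holomorphic inside. For $\Re z\ge0$, the operators $P(z)=\e^{z\nu\Delta}$ are contractions on every $X_s$. They are strongly continuous in $z$, and holomorphic for $\Re z>0$.

Let $s_1\in\{2\sigma,3\sigma\}$, and let $A(z)$ be a family of operators, holomorphic on $\Omega$, such that
\begin{equation}\label{scale}
\|A(z)h\|_{s'}\le\frac{C_1}{s-s'}\|h\|_s,\qquad0\le s'<s\le s_1 .
\end{equation}
For $h_0\in X_{s_1}$ and $z_0,z\in\Omega$ with $\Re z\ge\Re z_0$, consider the equation
\begin{equation}\label{duhamel}
h(z)=P(z-z_0)h_0+\int_{z_0}^zP(z-\zeta)A(\zeta)h(\zeta)\dd\zeta,
\end{equation}
where the integral is along the segment. We solve it by iteration, following Ovsyannikov \cite{Ov}. The $n$-th term of the series is $(z-z_0)^n$ times an integral over the simplex $0<\tau_1<\dots<\tau_n<1$, in which $A$ is evaluated at the points $z_0+\tau_j(z-z_0)$. Spending $\sigma/n$ on each factor $A$, we bound this term in $X_{s_1-\sigma}$ by
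\begin{equation}\label{dyson}
\frac{(2\tau)^n}{n!}\Big(\frac{C_1n}{\sigma}\Big)^n\|h_0\|_{s_1}\le\Big(\frac{2\e C_1\tau}{\sigma}\Big)^n\|h_0\|_{s_1}.
\end{equation}
For small $\tau$, the series converges uniformly to a solution $\mathsf U(z,z_0)h_0\in X_{s_1-\sigma}$ of \eqref{duhamel}. Term by term, we see that it is holomorphic on $\Omega$ as a function of $z$ when $\Re z_0=0$, and as a function of $z_0$ when $z=\tau$.

\medskip
\noindent\textbf{Step 3: the nonlinear solution extends to $\Omega$.}
Let $\rho^{\rm in}=\rho_{\fin}$, and let $\mathsf V:\Omega\to\cO$ be holomorphic with $\sup\|\mathsf V-V[\rho^{\rm in}]\|_\cO\le1$. Apply Step 2 with $A(z)h=-T(\mathsf V(z)h)$, $s_1=3\sigma$, $z_0=0$ and $h_0=\fin$. Call $\rho^{\mathsf V}$ the density of the solution. The term $n=0$ has density $\rho^{\rm in}$, and the $n$-th term is $n$-linear in $\mathsf V$. So \eqref{dyson} gives
\[
\sup_\Omega\|\rho^{\mathsf V}-\rho^{\rm in}\|\lesssim\tau,\qquad
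\sup_\Omega\|\rho^{\mathsf V}-\rho^{\mathsf V'}\|\lesssim\tau\sup_\Omega\|\mathsf V-\mathsf V'\|_\cO .
\]
For small $\tau$, the map $\mathsf V\mapsto V[\rho^{\mathsf V}]$ is thus a contraction of this ball. The same map is a contraction on continuous functions of $z\in[0,\tau]$, where the true speed $V[\rho_f]$ is a fixed point. The two fixed points agree on $[0,\tau]$. Hence $f$ extends to a holomorphic function on $\Omega$ with values in $X_{2\sigma}$.

\medskip
\noindent\textbf{Step 4: conclusion.}
By Step 3, the operators
\[
A(z)h=-T\big(V[\rho_{f(z)}]h\big)-T\big(f(z)\,DV[\rho_{f(z)}]\rho_h\big)
\]
satisfy \eqref{scale} with $s_1=2\sigma$. Let $\mathsf U$ now denote the corresponding solution operator. Suppose that $\psi\in L^2$ annihilates the range of $M_\tau(\fin)$. For $h_0\in X_{2\sigma}$, the function
\[
\Gamma(z_0)=\iint\psi\ \mathsf U(\tau,z_0)h_0
\]
is holomorphic on $\Omega$.

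Take $z_0=iy$ on the diameter. Then $h(z)=\mathsf U(z,iy)h_0$ is defined and holomorphic on the whole of $\Omega$, including $z=0$. For $t\in[0,\tau]$, Cauchy's theorem lets us replace the segment $[iy,t]$ in \eqref{duhamel} by $[iy,0]\cup[0,t]$. This gives
\[
h(t)=P(t)h(0)+\int_0^tP(t-s)A(s)h(s)\dd s .
\]
So $h$ solves \eqref{linearized} on $[0,\tau]$, and $h(\tau)=M_\tau(\fin)h(0)$. Therefore $\Gamma$ vanishes on the diameter, and $\Gamma\equiv0$ by Schwarz reflection. At $z_0=\tau$ we get $\iint\psi h_0=0$. Since $X_{2\sigma}$ is dense in $L^2$, we conclude that $\psi=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm-conv}}
Let $R\in\mathbb N$, let $\rho_*\in\cP_R$ be an unstable steady state, and let $M=M_1(\rho_*)$. By Lemmas \ref{diff} and \ref{radius}, there is an invariant splitting $L^2_0=E_u\oplus E_c$ with $E_u\ne\{0\}$, and an equivalent norm $|h|=\max(|h_u|,|h_c|)$, such that
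\[
|Mh_u|\ge\lambda_1|h_u|,\qquad|Mh_c|\le\lambda_2|h_c|,\qquad\lambda_1>\lambda_2>1 .
\]
Let $\cC=\{|h_u|>|h_c|\}$, a nonempty open cone. By Lemma \ref{diff}, there is a closed $L^2$-ball $N$ of $\cP_R$, centred at $\rho_*$, with the following property. If $f,f'\in N$ and $f-f'\in\cC$, then $\Phi_1f-\Phi_1f'\in\cC$ and $|\Phi_1f-\Phi_1f'|\ge\lambda_2|f-f'|$. As $N$ is bounded, no two points of the closed set
\[
\Sigma=\{f:\ \Phi_nf\in N\text{ for all integers }n\ge0\}
\]
differ by an element of $\cC$.

For each $R$, the interiors of countably many such balls cover the unstable steady states in $\cP_R$. By \eqref{unif}, the data with an unstable limit are then covered by countably many closed sets of the form $E=\{f\in\cP:\Phi_nf\in\Sigma\}$. It remains to show that each $E$ is negligible.

Let $f\in E$ be analytic in $x$. By Proposition \ref{dense}, the set of $z\in L^2_0$ with $M_n(f)z\in\cC$ is open and nonempty. For such a $z$ in $H^1$, and whenever $f+sz\in\cP$, Lemma \ref{diff} gives $\Phi_n(f+sz)-\Phi_nf=s(M_n(f)z+o(1))$. Therefore
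\begin{equation}\label{exit}
f+sz\notin E\qquad\text{for all small }s>0 .
\end{equation}
Smooth positive data that are trigonometric polynomials in $x$ are dense in $\cP$. For such an $f$ and a smooth $z$, we have $f+sz\in\cP$ when $s$ is small. So \eqref{exit} shows that $E$ has empty interior.

Now consider a random datum. For $k\in\mathbb N$ and $z\ne0$ a finite rational combination of the $z_j$, let
\[
E_{z,k}=\{f\in E:\ f+sz\notin E\text{ for all }s\in(0,1/k]\}.
\]
By \eqref{exit}, these countably many Borel sets cover the elements of $E$ that are analytic in $x$. Each $E_{z,k}$ meets every line parallel to $z$ in a countable set. Condition on the $\xi_j$ whose $z_j$ does not occur in $z$. The finitely many remaining ones have a joint density, so Fubini's theorem shows that $\fin\in E_{z,k}$ has probability zero. \qed

\section{Stable states for small sensing range}\label{sec-stable}

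We prove Theorem \ref{thm-static} by contradiction. It suffices to take stable steady states $\rho_n$ with $\eps_n\to0$, and to establish the conclusion along a subsequence. After rescaling by $\eps_n$, the functions $\rho_n$ are periodic on $\R^d$ with period $L_n=1/\eps_n$, have mean $\phi$, and solve
\begin{equation}\label{steady}
\rho=c\,\exp\big(K*b(K*\rho)\big)
\end{equation}
with constants $c=c_n$. From now on $K$ is the standard Gaussian.

\subsection{Blow-up limits}
Assume, until Section \ref{sec-end}, that the $\rho_n$ are uniformly bounded. Then the speeds $V_n=c_n/\rho_n$ are bounded above and below. So are $c_n=\phi/\fint V_n^{-1}$ and $\rho_n$, and by \eqref{steady} all derivatives of $\rho_n$ are bounded.

The translates of $\rho_n$ form a compact connected subset of a fixed compact subset of $C^\infty_{\rm loc}(\R^d)$. Along a subsequence, $c_n\to c>0$, and these sets converge in Hausdorff distance to a set $\cX$. This set is compact, connected and invariant under translations, and its elements solve \eqref{steady}. Let $\cR$ be the set of constants in $\cX$. We call \emph{front} a nonconstant function $\varrho(x\cdot\omega)$ with $\varrho$ nondecreasing and $|\omega|=1$.

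For $\rho\in\cX$, the operator $J_\rho$ has a symmetric kernel $J(x,y)$, which lies between two fixed positive multiples of $K*K(x-y)$. Differentiating \eqref{steady}, we get
\begin{equation}\label{grad}
\frac{\nabla\rho(x)}{\rho(x)}=\int J(x,y)\nabla\rho(y)\dd y .
\end{equation}

\begin{Lem}\label{limit-stable}
For all $\rho\in\cX$ and $h\in L^2(\R^d)$, we have $Q_\rho(h)=\int h^2/\rho-\int h\,J_\rho h\ge0$. Every $r\in\cR$ satisfies $F(r)=c$ and $F'(r)\ge0$.
\end{Lem}

\begin{proof}
Take $h$ compactly supported, and regard it as a function on the torus of side $L_n$. Subtracting its mean changes it by $O(L_n^{-d/2})$ in $L^2$. The forms $Q_{\rho_n}$ are uniformly bounded on $L^2$, so \eqref{Q} passes to the limit with no constraint on $\int h$. The general case follows by density. For a constant $r$, \eqref{steady} reads $F(r)=c$. Slowly varying $h$ give $1/r\ge b'(r)$, which is $F'(r)\ge0$.
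\end{proof}

Thus $\cR$ has at most two points under \eqref{sat}, and at most one for the exponential law. To measure how far $\rho$ is from being monotone and planar, set
\[
\cD_\rho=K*\mathfrak d_\rho,\qquad
\mathfrak d_\rho(x)=\int J(x,y)\big(|\nabla\rho(x)||\nabla\rho(y)|-\nabla\rho(x)\cdot\nabla\rho(y)\big)\dd y\ \ge0 .
\]
The map $\rho\mapsto\cD_\rho(0)$ is continuous on $\cX$. Since $K$ and $J$ are positive, it vanishes only if all the vectors $\nabla\rho(x)$ are nonnegative multiples of a single one. In that case $\rho$ is a constant or a front.

\begin{Lem}\label{SZ}
Let $\rho\in\cX$, $0<\delta\le1$ and $\chi(x)=\e^{-\delta|x|}$. With constants independent of $\rho$, $\delta$ and $R$,
\begin{equation}\label{eqSZ}
\int\chi^2\cD_\rho\lesssim\delta^2\int\chi^2|\nabla\rho|^2,\qquad\fint_{\BB_R}\cD_\rho\lesssim R^{-2}\quad\text{for }R\ge1 .
\end{equation}
\end{Lem}

\begin{proof}
Multiply \eqref{grad} by $\chi^2\nabla\rho$, integrate, and use the symmetry of $J$. We find
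\[
0\le Q_\rho(\chi|\nabla\rho|)=\frac12\iint J(x,y)\big(\chi(x)-\chi(y)\big)^2|\nabla\rho(x)||\nabla\rho(y)|-\int\chi^2\mathfrak d_\rho .
\]
We have $(\chi(x)-\chi(y))^2\le\delta^2|x-y|^2\e^{|x-y|}\chi(x)\chi(y)$ and $K*\chi^2\lesssim\chi^2$. The first bound follows by Young's convolution inequality. The second is the case $\delta=1/R$.
\end{proof}

\begin{Lem}\label{typical}
Let $\mathbb P_n$ be the law of $\rho_n(\cdot+x)$, with $x$ uniform in a period cell. Every weak limit $\mathbb P$ of the $\mathbb P_n$ is carried by $\cR$ and has mean $\phi$.
\end{Lem}

\begin{proof}
The measure $\mathbb P$ is translation invariant and carried by $\cX$, and $\mathbb E\rho(0)=\phi$. By \eqref{eqSZ}, $\mathbb E\cD_\rho(0)=\mathbb E\fint_{\BB_R}\cD_\rho\to0$ as $R\to\infty$. So $\rho$ is almost surely a constant or a front. Such functions satisfy $\fint_{\BB_R}|\nabla\rho|\lesssim1/R$, and therefore $\mathbb E|\nabla\rho(0)|=0$. By invariance, $\rho$ is almost surely constant.
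\end{proof}

\subsection{Fronts and the Maxwell construction}

\begin{Lem}\label{front}
If $\cX$ contains a front, then $\cR$ has two points. Under \eqref{sat}, they are $\rho_g$ and $\rho_l$.
\end{Lem}

\begin{proof}
The limits $r_1<r_2$ of the profile $\varrho$ at $\mp\infty$ belong to $\cR$. The profile solves the one-dimensional form of \eqref{steady}, namely $\log(\varrho/c)=K*b(K*\varrho)$. Multiplying by $\varrho'$ and integrating, we get
\[
\int_{r_1}^{r_2}\log\frac sc\dd s=\int_\R(K*\varrho)'\,b(K*\varrho)=\int_{r_1}^{r_2}b(s)\dd s,
\]
that is, $\int_{r_1}^{r_2}\log(F/c)=0$. Under \eqref{sat}, the two points of $\cR$ satisfy $r_1\le\phi_-$ and $r_2\ge\phi_+$, so they are the extreme roots of $F=c$. This is \eqref{maxwell}.
\end{proof}

\begin{Lem}\label{nofront}
If $\cX$ contains no front, then $\cR=\{\phi\}$. If in addition $F'(\phi)>0$, then $\rho_n\equiv\phi$ for large $n$.
\end{Lem}

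\begin{proof}
Now $\cD_\rho(0)$ vanishes only on $\cR$. By compactness, if $\Psi$ is continuous on $\cX$ and nonpositive in a neighbourhood of $\cR$, then
\begin{equation}\label{compact}
\Psi(\rho(\cdot+x))\le C\cD_\rho(x)\qquad\text{for all }\rho\in\cX,\ x\in\R^d .
\end{equation}

\noindent\textbf{Step 1.} Suppose that $\cR=\{r_1,r_2\}$ with $r_1\ne r_2$. Let $\beta:\R\to[-1,1]$ be smooth, equal to $-1$ near $r_1$ and to $1$ near $r_2$. By \eqref{compact},
\[
1-|\beta(\rho)|+|\nabla\beta(\rho)|\lesssim\cD_\rho .
\]
Since $\cX$ is connected, for each $R\ge1$ there is $\rho\in\cX$ with $\fint_{\BB_R}\beta(\rho)=0$. The Poincar\'e inequality in $L^1$ and \eqref{eqSZ} give
\[
1=\fint_{\BB_R}\big(1-|\beta(\rho)|\big)+\fint_{\BB_R}|\beta(\rho)|\lesssim R\fint_{\BB_R}\cD_\rho\lesssim\frac1R .
\]
This is absurd for large $R$. So $\cR$ has at most one point, and $\cR=\{\phi\}$ by Lemma \ref{typical}.

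\medskip
\noindent\textbf{Step 2.} Suppose that $F'(\phi)>0$, so that $2\mu:=1/\phi-b'(\phi)>0$. Write $j=J_\rho1$. By \eqref{compact}, every $\rho\in\cX$ satisfies $\mu\le1/\rho-j+C\cD_\rho$. On the other hand, \eqref{grad} and $\chi^2(x)\le\e^{2\delta|x-y|}\chi^2(y)$ give
\[
\int\chi^2\frac{|\nabla\rho|^2}{\rho}\le\frac12\iint J(x,y)\chi^2(x)\big(|\nabla\rho(x)|^2+|\nabla\rho(y)|^2\big)\le\int\chi^2|\nabla\rho|^2(j+C\delta).
\]
As $\nabla\rho$ is bounded, we deduce from \eqref{eqSZ} that
\[
\mu\int\chi^2|\nabla\rho|^2\le C\delta\int\chi^2|\nabla\rho|^2+C\int\chi^2\cD_\rho\le C'\delta\int\chi^2|\nabla\rho|^2 .
\]
Taking $\delta$ small shows that $\rho$ is constant. Thus $\cX=\{\phi\}$, which means that $\rho_n\to\phi$ uniformly. Then $\sup\rho_nJ_{\rho_n}1\to\phi b'(\phi)<1$. The identity \eqref{grad} also holds for $\rho_n$, and it forces $\|\nabla\rho_n\|_{L^\infty}=0$ for large $n$.
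\end{proof}

\subsection{End of the proofs}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{thm-static}(a)]
The speeds lie between $\inf v$ and $v(0)$, so $\rho_n\le\phi\,v(0)/\inf v$ and the previous lemmas apply.

If $\cX$ contains no front, then $\cR=\{\phi\}$. Hence $F'(\phi)\ge0$, and $F'(\phi)>0$ because $\phi\ne\phi_\pm$. By Lemma \ref{nofront}, $\rho_n\equiv\phi$ for large $n$.

If $\cX$ contains a front, Lemmas \ref{typical} and \ref{front} show that $\phi\in[\rho_g,\rho_l]$ and that $\mathbb P_n\rightharpoonup(1-\lambda)\delta_{\rho_g}+\lambda\delta_{\rho_l}$. The sets $\{\rho:\sup_{\BB_{1/\eta}}|\rho-r|<\eta\}$, for $r\in\{\rho_g,\rho_l\}$, are open. By the portmanteau theorem, $\rho_n$ is $\eta$-separated for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-static}(b)]
If a subsequence were bounded, $\cR$ would have at most one point. Lemmas \ref{front} and \ref{nofront} would then give $\cR=\{\phi\}$, which contradicts $F'(\phi)<0$. So $\sup\rho_n\to\infty$.

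With $G=K*K$ and $w_n=G*\rho_n$, equation \eqref{steady} reads $\rho_n=c_n\e^{w_n}$. Since $c_n\le\phi$, the maximum $\bar w_n$ of $w_n$ tends to infinity. The function $\log w_n+|x|^2/4$ is convex, being the logarithm of a Laplace transform. So at a maximum point $x_n$ we have $w_n(x)\ge\bar w_n\e^{-|x-x_n|^2/4}$, and $w_n\ge\bar w_n/2$ on $\BB_1(x_n)$. It follows that $\bar w_n=G*\rho_n(x_n)\ge\gamma c_n\e^{\bar w_n/2}$, whence $c_n\to0$.

Let $\mu_n(y)=\int_{\BB_1(y)}\rho_n$. Since $\bar w_n\lesssim\sup\mu_n$, there are points $y_n$ with $\mu_n(y_n)\to\infty$. For $y$ at distance at least $\eta L_n/2$ from $y_n$ on the torus, test \eqref{Q} with
\[
r=\frac{\rho_n\mathbf 1_{\BB_1(y_n)}}{\mu_n(y_n)}-\frac{\rho_n\mathbf 1_{\BB_1(y)}}{\mu_n(y)} .
\]
This gives $1/\mu_n(y_n)+1/\mu_n(y)\ge2\min_{\BB_2}G-o(1)$. So $\mu_n(y)\le C$ for all such $y$ when $n$ is large. At distance at least $\eta L_n$ from $y_n$, we deduce that $w_n\le C+CL_n^d\e^{-\gamma\eta^2L_n^2}$, and then that $\rho_n\le Cc_n\to0$.
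\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-main}]
Let $\phi\in(\rho_g,\phi_-)\cup(\phi_+,\rho_l)$. By \eqref{unif}, the orbits of data near $\phi$ stay in a fixed $\cP_R$. By Lemmas \ref{diff} and \ref{radius}, $\Phi_1$ is a contraction of $\cP_R$ near $\phi$ into $L^2$, for an equivalent norm. So these orbits converge to $\phi$.

For a fixed smooth $\rho>0$, we have $\cH(\rho)\to\int W(\rho)$ as $\eps\to0$. Taking $\rho$ close to a function with values $\rho_g$ and $\rho_l$, we obtain
\begin{equation}\label{inf}
\limsup_{\eps\to0}\ \inf_{\cP}\cH\le\ell(\phi)<W(\phi)\qquad\text{for all }\phi\in(\rho_g,\rho_l).
\end{equation}
Hence the open set $\{\cH<W(\phi)\}$ is nonempty for small $\eps$. As $\cH(\phi)=W(\phi)$, no solution starting there converges to $\phi$. Generic ones therefore have an $\eta$-separated limit.
\end{proof}

\section{Two variants of the main equation}\label{sec-var}

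In this section we assume \eqref{hyp} and \eqref{sat}. We say that a nonnegative measure $\rho$ of mass $\phi$ is \emph{two-phase up to $\eta$} if $K_\eps*\rho$ is within $\eta$ of $\{\rho_g,\rho_l\}$ outside a set of measure $\eta$. By Jensen's inequality,
\begin{equation}\label{jensen}
\int(W-\ell)(K_\eps*\rho_f)\le\cH(f)-\ell(\phi).
\end{equation}
The function $W-\ell\ge0$ vanishes only at $\rho_g,\rho_l$ and tends to infinity. Given $\eta$, we can thus fix $\alpha>0$, independent of $\eps$, such that $\int(W-\ell)(K_\eps*\rho)\le3\alpha$ implies that $\rho$ is two-phase up to $\eta$.

\subsection{Small translational diffusion}
If $\kappa\Delta_xf$ is added to the right-hand side of \eqref{main}, the free energy need not decrease. Separation nevertheless persists.

\begin{Thm}
Let $\phi\in(\phi_-,\phi_+)$ and $\eta>0$. For small $\eps$ and any $\nu>0$, there is an open dense set $\mathcal U\subset\cP$ with the following property. For $\fin\in\mathcal U$ and all sufficiently small $\kappa\ge0$, depending on $\fin$, the density of the solution is two-phase up to $\eta$ at all large times.
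\end{Thm}

\begin{proof}
Steady states are bounded independently of $\eps$. So if $\eta'$ is small, the $\eta'$-separated ones satisfy $\cH<\ell(\phi)+\alpha$. By Theorem \ref{thm-main}, the open set
\[
\mathcal U=\{\fin:\ \cH(\Phi_t\fin)<\ell(\phi)+\alpha\text{ for some }t\}
\]
is dense when $\eps$ is small. By \eqref{split} and \eqref{loj}, $\cH$ is locally constant on the compact set of steady states, so it takes finitely many values there. Choose a level $H_1\in(\ell(\phi)+\alpha,\ell(\phi)+2\alpha)$ that is not one of them.

Let $\Phi^\kappa_t$ be the flow with translational diffusion. The term $\kappa\Delta_x$ has a favourable sign in all the linear estimates of Section \ref{sec-bounds} and Appendix \ref{app}. Hence \eqref{unif} is uniform in $\kappa$, and the orbits of a given $\fin\in\mathcal U$ stay in a fixed $\cP_R$. An $L^2$ estimate gives $\|\Phi_t^\kappa f-\Phi_tf\|^2\le C(R,t)\kappa$ on $\cP_R$.

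On the compact set $\cP_R\cap\{\cH\le H_1\}$ we have $\cH\circ\Phi_1<H_1$. Indeed, equality would make the dissipation in \eqref{H} vanish on $[0,1]$, and would produce a steady state at level $H_1$. For small $\kappa$, we therefore have $\cH\circ\Phi_1^\kappa<H_1$ on this set, and also $\cH\circ\Phi^\kappa_t\le H_1+\alpha$ for $t\le1$. The perturbed orbit of $\fin$ enters this set if $\kappa$ is small. By induction, $\cH\le\ell(\phi)+3\alpha$ along it from then on, and \eqref{jensen} concludes.
\end{proof}

\subsection{A particle system}
Consider $N$ particles with positions $X_i\in\T^d$ and orientations $e_i$. The $e_i$ are independent diffusions on the sphere with generator $\nu\Delta_e$. Let $\rho^N=\frac\phi N\sum_j\delta_{X_j}$ and $\rho^N_i=\rho^N-\frac\phi N\delta_{X_i}$, and let
\[
\dot X_i=V_ie_i,\qquad\log V_i=\int_0^1\log V\Big[\rho_i^N+s\tfrac\phi N\delta_{X_i}\Big](X_i)\dd s .
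\]
Thus $V_i=V[\rho^N](X_i)+O(1/N)$, and the integral in $s$ only specifies how a particle counts itself. At this level, separation occurs on the whole coexistence interval and from every initial configuration.

\begin{Thm}
Let $\phi\in(\rho_g,\rho_l)$ and $\eta>0$. For small $\eps$ there are $N_0$ and $\gamma>0$ such that the following holds for all $N\ge N_0$, all $\nu>0$ and every initial configuration. Almost surely, the long-run fraction of time during which $\rho^N$ is not two-phase up to $\eta$ is at most $\e^{-\gamma N}$.
\end{Thm}

\begin{proof}
Let $\mathcal B(\rho)=\int B(K_\eps*\rho)$. Its functional derivative is $-\log V$, so
\[
\log V_i=-\tfrac N\phi\big(\mathcal B(\rho^N)-\mathcal B(\rho_i^N)\big).
\]
Let $\pi_N$ be the probability measure with density proportional to $\exp(\frac N\phi\mathcal B(\rho^N))$. The product of this density with $V_i$ does not depend on $X_i$, so $\pi_N$ is invariant.

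The commutators computed in Appendix \ref{app} show that the generator satisfies the parabolic H\"ormander condition. The transition probabilities therefore have smooth densities \cite{Ho}. The indicator of an invariant set then agrees almost everywhere with a continuous function, and it is trivial because the state space is connected. So $\pi_N$ is ergodic. Birkhoff's theorem applies from every initial configuration, since the law at time $1$ is absolutely continuous.

It remains to estimate $\pi_N$. The functional $\mathcal B$ is weakly continuous. By Sanov's theorem and Varadhan's lemma \cite{DZ}, for any weakly closed set $\mathcal K$ of measures of mass $\phi$,
\[
\limsup_{N\to\infty}\frac1N\log\pi_N(\rho^N\in\mathcal K)\le-\frac1\phi\Big(\inf_{\mathcal K}\cH-\inf\cH\Big).
\]
Take $\mathcal K=\{\int(W-\ell)(K_\eps*\rho)\ge3\alpha\}$. By \eqref{jensen} and \eqref{inf}, the right-hand side is at most $-2\alpha/\phi$ for small $\eps$.
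\end{proof}

\appendix
\section{Proof of Lemma \ref{smooth}}\label{app}

We use H\'erau's method of time-weighted functionals \cite{Her}. For constant speed, sharper estimates on the sphere are proved with the same vector fields in \cite{BF}. We may take $s=0$ and $h$ smooth in $(x,e)$.

Let $Z=(e_i\partial_{e_j}-e_j\partial_{e_i})_{i<j}$, and let $Y=[Z,T]=(e_i\partial_{x_j}-e_j\partial_{x_i})_{i<j}$. These fields are skew-adjoint, $Z$ commutes with $\Delta$, and $Y$ commutes with $T$. Moreover
\[
\sum Z_{ij}^2=\Delta,\qquad|Yh|^2+|Th|^2=|\nabla_xh|^2,\qquad\sum[Z_{ij},Y_{ij}]=-(d-1)T .
\]
Set
\[
a_0=\|h\|,\quad a_1=\|Zh\|,\quad a_2=\|\Delta h\|,\quad y=\|Yh\|,\quad x_0=\|\nabla_xh\|,\quad x_1=\|Z\nabla_xh\| .
\]
Applying the last identity to $h$ and pairing with $Th$ gives $(d-1)\|Th\|^2=y^2+2\langle TZh,Yh\rangle$. Hence
\begin{equation}\label{interp}
x_0^2\le2y^2+2yx_1 .
\end{equation}
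Along \eqref{lin} we have
\[
\partial_tZh=-T(VZh)-Y(Vh)+\nu Z\Delta h,\qquad\partial_tYh=-T(VYh)-T((YV)h)+\nu Y\Delta h .
\]
Integrating by parts, we obtain
\begin{align*}
(a_0^2)'&\le-2\nu a_1^2+Ca_0^2,\\
(a_1^2)'&\le-2\nu a_2^2+Ca_1(a_0+a_1+y),\\
\langle Zh,Yh\rangle'&\le-\gamma y^2+C(a_0+a_1+a_2)(a_0+x_0)+Ca_2x_1,\\
(x_0^2)'&\le-2\nu x_1^2+Cx_0(a_0+x_0).
\end{align*}
For $t\le1$ and a small $\delta>0$, let $\sigma=\delta t$ and
\[
\mathcal E=a_0^2+\sigma^4a_1^2+\sigma^7\langle Zh,Yh\rangle+\sigma^9x_0^2,\qquad
\mathcal N=a_1^2+\sigma^4a_2^2+\sigma^7y^2+\sigma^9x_1^2 .
\]
By \eqref{interp}, $\sigma^8x_0^2\lesssim\mathcal N$. Consequently, apart from $Ca_0^2$, each error term in $\mathcal E'$ is at most $C\delta^{1/2}(\mathcal N+a_0^2)$. The largest ones are $\sigma^4a_1y$, $\sigma^7a_2x_1$ and $\delta\sigma^8x_0^2$. For small $\delta$ we get
\[
\mathcal E'\le Ca_0^2,\qquad\mathcal E\ge\tfrac12(a_0^2+\sigma^4a_1^2+\sigma^9x_0^2),
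\]
which proves the first estimate. An additional term $\kappa\Delta_xh$ in \eqref{lin} would add $-2\kappa\sum_j\mathcal E[\partial_{x_j}h]\le0$ to $\mathcal E'$.

For the second estimate, choose $q>1$ with $H^1\subset L^{2q}$. Over a time step $\tau\le1$, the propagator has norm at most $C\tau^{-9/2}$ from $L^2$ to $L^{2q}$, and at most $\e^{C\tau}$ on $L^\infty$. By the Riesz--Thorin theorem, its norm from $L^{2q^j}$ to $L^{2q^{j+1}}$ is at most $(C\tau^{-9/2})^{q^{-j}}\e^{C\tau}$. With the successive steps $\tau_j=2^{-j-1}$, $j\ge0$, the product of these bounds converges. Thus $\|h(1)\|_{L^{2q^j}}\lesssim\|h(0)\|$ uniformly in $j$, and we let $j\to\infty$. \qed

\end{document}
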